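# A short proof of the local estimate for vectorial total variation minimization in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomelli and Łasica proved that total variation denoising of a vector-valued signal $f$ on an interval yields a function $u$ with $|Du|\le |Df|$ as measures. We prove this by an integration by parts between two points where the primitive of $u-f$ has maximal length. Neither the functional nor the datum is approximated. The proof also gives the stronger bound $|2Du-Df|\le|Df|$. A pointwise variant covers all convex regularizers of linear growth.

## 1. Introduction

Let $I=(a,b)$ be a bounded interval, $n\ge1$, $\lambda>0$ and $f\in L^2(I;\mathbb R^n)$. Let $u\in BV(I;\mathbb R^n)$ be the unique minimizer of

$$
E(w)=TV(w)+\frac1{2\lambda}\int_I|w-f|^2\,dx .
$$

Here $TV(w)=|Dw|(I)$ for $w\in BV(I;\mathbb R^n)$, and $TV(w)=+\infty$ otherwise. The measure $|Dw|$ is the variation of the distributional derivative $Dw$ with respect to the Euclidean norm.

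**Theorem 1** (Giacomelli–Łasica [7]). *If $f\in BV(U;\mathbb R^n)$ for an open interval $U\subset I$, then*

$$
|Du|(A)\le |Df|(A)\qquad\text{for every Borel set }A\subset U .
$$

### Previous proofs

For $n=1$ the estimate goes back to Briani, Chambolle, Novaga and Orlandi [4], who use a comparison principle for a dual problem, and to Bonforte and Figalli [3], who analyze step functions. Overgaard [9] deduces the scalar estimate from the taut string formulation and a Lewy–Stampacchia inequality. These arguments use the order of $\mathbb R$.

For general $n$, I know of two proofs.

- Giacomelli and Łasica [7] replace $TV$ by a smooth, uniformly convex functional, whose minimizers lie in $H^2$. They test its Euler–Lagrange system with a nonlinear expression involving a cutoff to get local $L^p$ gradient bounds for $p>1$. They then pass to the limit in the regularization, the exponent, the cutoff and the smoothed datum. This takes two $\Gamma$-convergence arguments and is followed by a Besicovitch covering argument.
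- Grochulska and Łasica [8] extend the theorem to anisotropic total variations. They also use a two-level approximation and test a regularized system.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It works directly with $u$ and $f$, and uses no regularization, regularity theory, compactness, duality theorem or covering theorem.

Its first step derives the optimality conditions. These are classical (see [2] and [9, Theorem 3]), and we prove them in full. The associated contact set is familiar from the scalar obstacle and taut string problems [4, 6, 9]. The new point is to *integrate by parts between two contact points*. The boundary terms then have the right sign, so no cutoff is needed.

Section 3 contains two further results. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

Recall that a $BV$ function $v$ on an open interval is bounded, has one-sided limits $v(x\pm)$, and satisfies $Dv([s,t])=v(t+)-v(s-)$ for $s\le t$ [1, §3.2]. For absolutely continuous $z$ we have the usual integration by parts formula

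$$
\int_{[s,t]}z\cdot dDv=z(t)\cdot v(t+)-z(s)\cdot v(s-)-\int_s^t z'\cdot v\,dx . \tag{1}
$$

It follows by inserting $z(x)=z(s)+\int_s^x z'$ and applying Fubini's theorem.

Define

$$
g=\frac{u-f}{\lambda},\qquad z(x)=\int_a^x g(y)\,dy,\qquad K=\{x\in[a,b]:|z(x)|=1\}.
$$

The *contact set* $K$ is compact, because $z$ is continuous.

**Step 1: optimality conditions.** For $w\in BV(I;\mathbb R^n)$ and $\varepsilon\downarrow0$, minimality gives

$$
0\le E(u-\varepsilon w)-E(u)=TV(u-\varepsilon w)-TV(u)-\varepsilon\int_I g\cdot w\,dx+O(\varepsilon^2).
$$

First take $w=\xi\,\mathbf 1_{(a,x)}$ with $\xi\in\mathbb R^n$. The total variation increases by at most $\varepsilon|\xi|$, and it does not change if $x=b$. Thus $\xi\cdot z(x)\le|\xi|$ and $\xi\cdot z(b)\le0$ for all $\xi$. Hence $|z|\le1$ and $z(b)=z(a)=0$.

Next take $w=u$. The total variation decreases by $\varepsilon\,TV(u)$, so

$$
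|Du|(I)\le-\int_I g\cdot u\,dx=\int_I z\cdot dDu ,
$$

where the equality is (1) with $s\downarrow a$ and $t\uparrow b$. But $z\cdot Du\le|z|\,|Du|\le|Du|$ as measures, so these three measures coincide. Therefore

$$
z\cdot Du=|Du|\qquad\text{and}\qquad |Du|(I\setminus K)=0. \tag{2}
$$

**Step 2: intervals with endpoints in $K$.** Let $s\le t$ be points of $K\cap U$. Since $g\in BV(U;\mathbb R^n)$, the function $z$ has one-sided derivatives $g(x\pm)$ at every $x\in U$. The function $|z|^2$ attains its maximum at $s$ and at $t$. So its left derivative at $s$ is nonnegative and its right derivative at $t$ is nonpositive:

$$
z(s)\cdot g(s-)\ge0,\qquad z(t)\cdot g(t+)\le0 .
$$

By (1),

$$
\int_{[s,t]}z\cdot dDg=z(t)\cdot g(t+)-z(s)\cdot g(s-)-\int_s^t|g|^2\,dx\le0 .
$$

Since $\lambda Dg=Du-Df$ on $U$, this and (2) give

$$
|Du|([s,t])=\int_{[s,t]}z\cdot dDu\le\int_{[s,t]}z\cdot dDf\le|Df|([s,t]). \tag{3}
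$$

**Step 3: all Borel sets.** Let $J\subset U$ be a compact interval. If $J\cap K=\emptyset$, then $|Du|(J)=0$ by (2). Otherwise put $s=\min(J\cap K)$ and $t=\max(J\cap K)$. By (2) and (3),

$$
|Du|(J)=|Du|([s,t])\le|Df|([s,t])\le|Df|(J).
$$

The inequality passes from compact intervals to open intervals by increasing unions, and then to open subsets of $U$ by countable disjoint unions. It extends to Borel sets by outer regularity of the finite measure $|Df|$. $\blacksquare$

## 3. Two further results

### 3.1. A sharper estimate

The last inequality in (3) discards the direction of $Df$. Keeping it gives more.

**Corollary 2.** *Under the assumptions of Theorem 1, $|2Du-Df|\le|Df|$ as measures on $U$.*

*Proof.* By (3), Step 3 applies with the positive part $(z\cdot Df)^+$ in place of $|Df|$. Hence $|Du|\le(z\cdot Df)^+\le |Df|$ on $U$.

Write $Du=p\,|Df|$ and $Df=q\,|Df|$ on $U$, with $|q|=1$. Then $|p|\le(z\cdot q)^+$ holds $|Df|$-almost everywhere. Also $z\cdot p=|p|$ by (2), which forces $p=|p|z$ because $|z|\le1$. Together these give $|p|^2\le p\cdot q$, and so

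$$
|2p-q|^2=1+4\big(|p|^2-p\cdot q\big)\le1 .\qquad\blacksquare
$$

By the triangle inequality, the corollary contains both $|Du|\le|Df|$ and $|D(f-u)|\le|Df|$. For $n=1$ it is the known estimate $(Du)^\pm\le(Df)^\pm$ of [4, 9]. For related estimates on the jump part, also in higher dimensions, see [5].

### 3.2. General regularizers

Let $F:\mathbb R^n\to[0,\infty)$ be convex, with $c|\xi|-C\le F(\xi)\le C(1+|\xi|)$ for some $c,C>0$. Its recession function $F^\infty(\xi)=\lim_{t\to\infty}F(t\xi)/t$ is positively $1$-homogeneous and subadditive. For $w\in BV(I;\mathbb R^n)$ with Lebesgue decomposition $Dw=w'\,dx+D^sw$, define the convex functional

$$
\mathcal F(w)=\int_I F(w')\,dx+\int_I F^\infty\!\Big(\frac{dD^sw}{d|D^sw|}\Big)\,d|D^sw| .
$$

**Theorem 3.** *Let $f\in L^2(I;\mathbb R^n)$ have bounded variation on an open interval $U\subset I$. Let $u$ minimize $\mathcal F(w)+\frac1{2\lambda}\int_I|w-f|^2\,dx$ over $BV(I;\mathbb R^n)$. Then, as measures on $U$:*

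*(i) $|D^su|\le|D^sf|$;*

*(ii) $|Du|\le|Df|$ if $F$ is positively $1$-homogeneous.*

Part (ii) is [8, Theorem 1.1]. Part (i) is proved in [8, Theorems 1.2 and 1.3] only when $F$ is a function of an anisotropy, and then either with a multiplicative constant or under strict convexity and differentiability assumptions. The introduction of [8] leaves open whether (i) can fail without those assumptions. Theorem 3 shows that it cannot.

We use Besicovitch's differentiation theorem [1, Theorem 2.22] in the following form. Let $\mu$ be a finite positive measure and $\sigma$ a finite vector measure on $U$, and put $J_r=(x-r,x+r)$. For $\mu$-almost every $x$, the ratio $\sigma(J_r)/\mu(J_r)$ converges as $r\downarrow0$ to the density at $x$ of the $\mu$-absolutely continuous part of $\sigma$.

*Proof.* Let $A\subset U$ be a Borel set, assumed to be Lebesgue-null in case (i). It suffices to show $|Du|(A)\le|Df|(A)$. Indeed, (i) then follows by intersecting an arbitrary Borel set with a Lebesgue-null set carrying $D^su$.

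Define $g$ and $z$ as in Section 2. Comparing $u$ with $u+\varepsilon w$ and using convexity gives

$$
-\int_I g\cdot w\,dx\le\mathcal F(u+w)-\mathcal F(u)\qquad\text{for all }w\in BV(I;\mathbb R^n).
$$

Constant $w$ give $z(b)=0$, so the left side equals $\int_I z\cdot dDw$. Write $Du=\nu\,|Du|$ with $|\nu|=1$, and make two choices of $w$.

- For $Dw=\xi\,\delta_y$, subadditivity of $F^\infty$ gives $\xi\cdot z(y)\le F^\infty(\xi)$. This holds for all $\xi\in\mathbb R^n$ and $y\in I$.
- For $Dw=-\mathbf 1_B\,Du$ with $B\subset A$ Borel, the functional $\mathcal F$ decreases by exactly $\int_BF^\infty(\nu)\,d|Du|$, since $B$ is Lebesgue-null or $F=F^\infty$. Thus $\int_BF^\infty(\nu)\,d|Du|\le\int_B\nu\cdot z\,d|Du|$.

Consequently, for $|Du|$-almost every $x\in A$,

$$
\nu(x)\cdot z(y)\le F^\infty(\nu(x))\le\nu(x)\cdot z(x)\qquad\text{for all }y\in I .
$$

For such $x$ and all small $h>0$,

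$$
\int_0^h\nu(x)\cdot Dg(J_r)\,dr=\nu(x)\cdot\big(z(x+h)+z(x-h)-2z(x)\big)\le0 .
$$

Hence there are arbitrarily small $r>0$ with $\nu(x)\cdot Dg(J_r)\le0$. For these $r$,

$$
\nu(x)\cdot Du(J_r)\le\nu(x)\cdot Df(J_r)\le|Df|(J_r).
$$

Divide by $|Du|(J_r)$ and let $r\downarrow0$ along these radii. The differentiation theorem gives $1\le\theta(x)$ for $|Du|$-almost every $x\in A$, where $\theta\,|Du|$ is the absolutely continuous part of $|Df|$ with respect to $|Du|$. Therefore

$$
|Du|(A)\le\int_A\theta\,d|Du|\le|Df|(A).\qquad\blacksquare
$$
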